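\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Um}[1]{\operatorname{U_{mon}}(#1)}
\newcommand{\Ug}[1]{\operatorname{U_{gp}}(#1)}
\newcommand{\Cat}[1]{\operatorname{Cat}(#1)}
\newcommand{\HM}[1]{\Upsilon(#1)}
\newcommand{\HG}[1]{\Upsilon^{\pm}(#1)}
\newcommand{\sr}[1]{\partial_0{#1}}
\newcommand{\tg}[1]{\partial_1{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\conc}{\mathbin{{}^{\smallfrown}}}
\newcommand{\dive}{\preccurlyeq}
\newcommand{\es}{\varnothing}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newcommand{\name}{}
\newtheorem*{stat}{\name}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
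\newtheorem{example}[theorem]{Example}

\title{Gcd-monoids and universal monoids without rewriting or homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{universal monoid} $\Um{S}$ of a small category~$S$ is generated by the arrows of~$S$, subject to the products that hold in~$S$, with all identities set equal to~$1$.
We give short, self-contained proofs of three theorems of Wehrung:
\begin{itemize}
\item $\Um{S}$ is a gcd-monoid exactly when~$S$ is a gcd-category.
\item Up to a free product with a free group, every group is the universal group of a gcd-monoid coming from a connected poset of height~$2$. Finite posets account for exactly the finitely presented groups.
\item $\Um{S}$ is a submonoid of a group exactly when~$S$ has a faithful functor to a group.
\end{itemize}
The first and the third follow from one bijection, which factors a reduced word at a prescribed object.
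For the second, we write down a poset with three minimal elements and compute its group by eliminating generators.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Background and highlights}
Gcd-monoids are the setting of Dehornoy's approach~\cite{Deh17} to the word problem for Artin--Tits groups.
Universal monoids of categories, and among them the interval monoids~$\HM{P}$ of posets, provide the examples by which Dehornoy and Wehrung~\cite{DW} test that approach.
Their theory is developed in Wehrung~\cite{Weh}, where three theorems are singled out as the main results (Theorems~5.9, 7.10, and~10.1 there).
We give simpler proofs of all three, at full strength.

\begin{all}{Theorem~\ref{T:Gcd}}
For $\Um{S}$ to be a left gcd-monoid, it is necessary and sufficient that~$S$ be a left gcd-category.
The right-handed and two-sided versions also hold.
\end{all}

The proof in~\cite{Weh} first obtains a normal form from a confluent rewriting system.
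It then treats cancellation by cases, according to invertibility and to the lengths of the words, and describes all common divisors of a family of words.
A shorter argument, for posets only, appears in \cite[Section~3]{DW}.
We factor each element as an arrow with \emph{prescribed source}, possibly an identity, followed by a tail.
Multiplication by an arrow is then given by one formula, with no exceptional case.
That formula yields the normal form, cancellation, and everything we need about divisibility.

\begin{all}{Theorem~\ref{T:Groups}}
Given a group~$G$, one can find a free group~$F$ and a connected poset~$P$ of height~$2$ for which~$\HM{P}$ is a gcd-monoid with universal group $F*G$.
A finite such~$P$ exists iff~$G$ is finitely presented.
\end{all}

The proof in~\cite{Weh} uses the realization of groups as fundamental groups of simplicial complexes, the invariance of the fundamental group under barycentric subdivision, and the decomposition of a connected groupoid along a spanning tree.
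We need none of these.
Our poset is read off the multiplication table of~$G$, and its group is found by Tietze transformations.

\begin{all}{Theorem~\ref{T:Emb}}
The monoid $\Um{S}$ is embeddable into a group iff~$S$ has a faithful functor to a group.
\end{all}

The proof in~\cite{Weh} enlarges the target group twice by a free product, then compares the normal form of~$\Um{S}$ with that of the second free product.
We only note that~$S$ is a subcategory of a groupoid, in which its reduced words remain reduced.

Several of our ingredients are borrowed.
The normal form is due to Higgins \cite[Chapter~10]{Hig}.
Proving a normal form by acting on reduced words is van der Waerden's method~\cite{vdW}, and defining the action through a bijection is Serre's version of it for amalgams \cite[Section~I.1.2]{Ser}.
Our heads are a variant of those of Garside theory~\cite{DDGKM}, and of the left components of~\cite{Weh}.
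Hackney, Lynd, and Salati \cite[Section~4]{HLS} recently constructed the same monoid, again by confluence, in order to pass from embeddings into groupoids to embeddings into groups for partial groupoids; this is the closest precedent for Section~\ref{S:Emb}.
The poset of Section~\ref{S:Int} is the face poset of the three-vertex van Kampen complex of a partial Latin square, as in Gowers and Long \cite[Section~4]{GL}.
Generalized Dowling geometries encode presentations in a similar way; see K\"uhne and Yashfe~\cite{KY}.
No result of any of those works is assumed in the proofs of the three theorems.

\subsection{Summary of the sections}
\textbf{Section~\ref{S:Not}} contains the definitions.
In \textbf{Section~\ref{S:Fact}} we construct the factorization at an object, and in \textbf{Section~\ref{S:Gcd}} we apply it to gcds.
\textbf{Section~\ref{S:Int}} builds the poset attached to a group.
\textbf{Section~\ref{S:Emb}}, which can be read directly after Section~\ref{S:Fact}, proves the embedding criterion.

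\section{Notation and terminology}\label{S:Not}

Categories are small.
We identify a category with its set of arrows, and each object with its identity arrow.
An arrow~$x$ has source~$\sr{x}$ and target~$\tg{x}$, and the product~$xy$ is defined iff $\tg{x}=\sr{y}$.
Monoids are categories with one object.
A functor is \emph{faithful} if it is one-to-one on each hom-set.

The \emph{universal monoid}~$\Um{S}$ of a category~$S$ has generators~$\ol{x}$, for $x\in S$, and relations
\begin{equation}\label{Eq:Pres}
 \ol{e}=1\quad(e\text{ an identity})\,,\qquad
 \ol{x}\cdot\ol{y}=\ol{xy}\quad(xy\text{ defined})\,.
\end{equation}
The group with the same presentation is denoted by~$\Ug{S}$.
It is the universal group of~$\Um{S}$: each homomorphism from~$\Um{S}$ to a group factors uniquely through the canonical map $\Um{S}\to\Ug{S}$.

We write $x\dive y$, and say that~$x$ \emph{left divides}~$y$, if $y=xz$ for some~$z$; this forces $\sr{x}=\sr{y}$.
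A \emph{left gcd} is a greatest lower bound for~$\dive$.
A category is \emph{conical} if a product~$xy$ can be an identity only when~$x$ and~$y$ are identities, and \emph{left cancellative} if $xy=xz$ implies $y=z$.
It is a \emph{left gcd-category} if it has both properties and each pair of arrows with a common source has a left gcd.
It is a \emph{right gcd-category} if its opposite is a left gcd-category, and a \emph{gcd-category} if it is both.
For monoids one speaks of (left, right) \emph{gcd-monoids}.

The category~$\Cat{P}$ of a poset~$P$ has one arrow~$[p,q]$ for each pair $p\leq q$, with $[p,q][q,r]=[p,r]$.
The \emph{interval monoid} and the \emph{interval group} of~$P$ are $\HM{P}=\Um{\Cat{P}}$ and $\HG{P}=\Ug{\Cat{P}}$.
The poset~$P$ is \emph{connected} if its comparability graph is, and it has \emph{height~$2$} if its longest chains have three elements.
We set $P^{\geq p}=\{q\in P\mid q\geq p\}$, and define~$P^{\leq p}$ dually.

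Concatenation of words is denoted by~$\conc$, the empty word by~$\es$, and the free product of groups by~$*$.

\section{Factorization at an object}\label{S:Fact}

In this section we fix an arbitrary category~$S$ and set $M=\Um{S}$.
A word $w=(x_1,\dots,x_n)$ over~$S$ has the \emph{value} $\ol{w}=\ol{x_1}\cdots\ol{x_n}$ in~$M$.
It is \emph{reduced} if no~$x_i$ is an identity and $\tg{x_i}\neq\sr{x_{i+1}}$ for all $i<n$.
It \emph{starts at} an object~$e$ if $n>0$ and $\sr{x_1}=e$.
Let~$W$ be the set of reduced words.

For each object~$e$, we set
\[
 W_e=\{(y,w)\in S\times W\mid
 \sr{y}=e\text{ and }w\text{ does not start at }\tg{y}\}\,,
\]
and we define $\theta_e\colon W_e\to W$ by
\[
 \theta_e(y,w)=\begin{cases}
 (y)\conc w\,,&\text{if }y\neq e\,,\\
 w\,,&\text{if }y=e\,.
 \end{cases}
\]
\emph{The map~$\theta_e$ is a bijection.}
Indeed, the first line produces each reduced word starting at~$e$ exactly once, and the second line does the same for the remaining reduced words.

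\begin{proposition}\label{P:Fact}
Let $u\in M$.
\begin{enumerate}[\upshape(1)]
\item\label{NF} There is exactly one reduced word with value~$u$.
\item\label{Fact} For each object~$e$, there is exactly one $(y,w)\in W_e$ such that $u=\ol{y}\cdot\ol{w}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Ad}~\eqref{NF}.
By~\eqref{Eq:Pres}, any shortest word with value~$u$ is reduced.

An arrow $x\colon a\to b$ defines a map $W_b\to W_a$, $(y,w)\mapsto(xy,w)$, because~$xy$ and~$y$ have the same target.
Transporting it along~$\theta_b$ and~$\theta_a$, we get a map $\lambda_x\colon W\to W$, namely
\[
 \lambda_x\bigl(\theta_b(y,w)\bigr)=\theta_a(xy,w)\,.
\]
By the identity and associative laws of~$S$, we have $\lambda_e=\mathrm{id}_W$ for each object~$e$, and $\lambda_x\circ\lambda_{x'}=\lambda_{xx'}$ whenever~$xx'$ is defined.
So~$M$ acts on~$W$ on the left, with~$\ol{x}$ acting as~$\lambda_x$.
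If $(x)\conc w$ is reduced, then $w=\theta_b(b,w)$, hence $\lambda_x(w)=\theta_a(x,w)=(x)\conc w$.
By induction on length, $\ol{w}$ sends~$\es$ to~$w$, for every $w\in W$.
Thus a reduced word is determined by its value.

\emph{Ad}~\eqref{Fact}.
This follows from~\eqref{NF}, since~$\theta_e$ is bijective and $\theta_e(y,w)$ has the value $\ol{y}\cdot\ol{w}$.
\end{proof}

We may now speak of the \emph{length} of an element $u\in M$ and, if $u\neq1$, of its \emph{first letter}; they are those of its reduced word.
We call the pair $(y,w)$ of Proposition~\ref{P:Fact}\eqref{Fact} the \emph{factorization of~$u$ at~$e$}, and $h_e(u)=y$ the \emph{head of~$u$ at~$e$}.
For any arrow $x\colon a\to b$, uniqueness gives the following rule:
\begin{equation}\label{Eq:Mult}
 \text{if $u$ factors as $(y,w)$ at~$b$, then $\ol{x}u$ factors as $(xy,w)$ at~$a$.}
\end{equation}

\begin{corollary}\label{C:Head}
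Let $x,y\in S$ have source~$e$, and let $u\in M$.
\begin{enumerate}[\upshape(1)]
\item\label{Inj} If $\ol{x}=\ol{y}$, then $x=y$.
\item\label{Adj} $\ol{x}\dive u$ iff $x\dive h_e(u)$.
In particular, $\ol{x}\dive\ol{y}$ iff $x\dive y$.
\end{enumerate}
\end{corollary}

\begin{proof}
The factorization of~$\ol{y}$ at~$e$ is $(y,\es)$, so $h_e(\ol{y})=y$.
This gives~\eqref{Inj}, and reduces the second assertion of~\eqref{Adj} to the first.
If $u=\ol{x}v$, then $h_e(u)=x\,h_{\tg{x}}(v)$ by~\eqref{Eq:Mult}.
Conversely, $x\dive h_e(u)$ implies $\ol{x}\dive\ol{h_e(u)}\dive u$.
\end{proof}

\section{Greatest common divisors in universal monoids}\label{S:Gcd}

To transfer gcds from a category to its universal monoid, it is enough to control the first letter of a divisor.

\begin{lemma}\label{L:First}
Let~$S$ be conical, and let $d\dive u$ in~$\Um{S}$, with $d\neq1$.
Then $u\neq1$, and the first letter of~$d$ left divides the first letter of~$u$ in~$S$.
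If~$d$ has length at least~$2$, those two letters are equal.
\end{lemma}

\begin{proof}
Let $(d_1,\dots,d_n)$ be the reduced word of~$d$.
Write $u=dv$, and let $(y,w)$ be the factorization of~$v$ at~$\tg{d_n}$.
The arrow~$d_ny$ has the source of~$d_n$ and the target of~$y$, and by conicality it is not an identity.
Hence $(d_1,\dots,d_{n-1},d_ny)\conc w$ is reduced.
As its value is~$u$, all the assertions follow.
\end{proof}

\begin{theorem}[Wehrung]\label{T:Gcd}
Let~$S$ be a category.
Then~$\Um{S}$ is a left gcd-monoid iff~$S$ is a left gcd-category.
The same holds with ``left'' replaced by ``right'', or omitted.
\end{theorem}

\begin{proof}
Set $M=\Um{S}$.
By~\eqref{Eq:Pres}, $\Um{S^{\mathrm{op}}}=M^{\mathrm{op}}$, so only the left-handed statement needs a proof.

Assume that~$M$ is a left gcd-monoid.
If~$xy$ is an identity, then $\ol{x}\cdot\ol{y}=1$, so $\ol{x}=\ol{y}=1$; thus $x=\sr{x}$ and $y=\sr{y}$ by Corollary~\ref{C:Head}\eqref{Inj}.
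If $xy=xz$, then cancellation in~$M$ gives $\ol{y}=\ol{z}$, so $y=z$ for the same reason.
Now let~$x$ and~$y$ have source~$e$, and let~$d$ be a left gcd of~$\ol{x}$ and~$\ol{y}$.
For each~$z$ with source~$e$, Corollary~\ref{C:Head}\eqref{Adj} gives
\[
 z\dive x,y\iff\ol{z}\dive\ol{x},\ol{y}\iff\ol{z}\dive d\iff z\dive h_e(d)\,.
\]
Hence~$h_e(d)$ is a left gcd of~$x$ and~$y$.

Assume now that~$S$ is a left gcd-category.
By Lemma~\ref{L:First}, the only left divisor of~$1$ is~$1$, so~$M$ is conical.
Since the map $(y,w)\mapsto(xy,w)$ of~\eqref{Eq:Mult} is one-to-one, each generator~$\ol{x}$ can be cancelled on the left; so~$M$ is left cancellative.

We find a left gcd of $u,v\in M$ by induction on the length of~$u$.
If $u=1$ or $v=1$, take~$1$.
Otherwise, split off the first letters: $u=\ol{x}u'$ and $v=\ol{y}v'$.

\emph{Case~1: $x\neq y$.}
By Lemma~\ref{L:First}, each common left divisor of~$u$ and~$v$, other than~$1$, has the form~$\ol{z}$ with $z\dive x,y$.
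If $\sr{x}\neq\sr{y}$, there is no such~$z$, and~$1$ is a left gcd of~$u$ and~$v$.
Otherwise~$x$ and~$y$ have a left gcd~$c$, and~$\ol{c}$ is a left gcd of~$u$ and~$v$.

\emph{Case~2: $x=y$.}
By induction, $u'$ and~$v'$ have a left gcd~$c'$, and then $\ol{x}c'\dive u,v$.
Let $d\dive u,v$.
By Lemma~\ref{L:First}, either $d\dive\ol{x}$, or $d=\ol{x}d'$ for some~$d'$.
In the latter case, cancelling~$\ol{x}$ gives $d'\dive u',v'$, so $d'\dive c'$.
Either way, $d\dive\ol{x}c'$.
\end{proof}

\section{Interval monoids arising from multiplication tables}\label{S:Int}

In this section we turn a part of the multiplication table of a group~$G$ into a poset.
Cancellation in~$G$ will provide the gcds, and the table will reappear in the presentation of the interval group.

Let~$A$ be a subset of~$G$ containing~$1$.
A \emph{triangle} is a triple $(x,y,z)\in A^3$ with $xy=z$.
Let~$G_A$ be the group with generators~$g_x$, for $x\in A$, and one relation $g_xg_y=g_z$ for each triangle $(x,y,z)$.
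The triangle $(1,1,1)$ yields $g_1=1$.
We include a proof of the following standard fact.

\begin{lemma}\label{L:Table}
The set~$A$ can be chosen so that $G_A\cong G$.
If~$G$ is finitely presented, it can also be chosen finite.
\end{lemma}

\begin{proof}
Take a presentation $\langle X\mid R\rangle$ of~$G$, finite if possible.
Let~$V$ consist of the empty word, the letters~$s^{\pm1}$ for $s\in X$, and all prefixes of the relators, the relators themselves included.
Writing~$|w|$ for the element of~$G$ represented by a word~$w$, set $A=\{|w|\mid w\in V\}$.

Let~$\varphi$ be the homomorphism from the free group on~$X$ to~$G_A$ given by $\varphi(s)=g_{|s|}$.
As $g_{|s|}g_{|s^{-1}|}=g_1=1$, the equation $\varphi(w)=g_{|w|}$ holds for all words~$w$ of length at most~$1$.
By induction on length, it holds for all $w\in V$.
Hence~$\varphi$ is surjective and kills~$R$.
The induced surjection $G\to G_A$ has the left inverse $g_x\mapsto x$, so it is an isomorphism.
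\end{proof}

\begin{definition}\label{D:PA}
The poset~$P_A$ consists of three \emph{vertices} $0$, $1$, $2$, three \emph{edges} $a_x$, $b_x$, $c_x$ for each $x\in A$, and the triangles.
Its strict inequalities are
\[
 0,1<a_x\,,\qquad 1,2<b_x\,,\qquad 0,2<c_x\,,\qquad
 0,1,2,a_x,b_y,c_z<(x,y,z)\,.
\]
The two vertices of an edge, in the order just listed, are its \emph{first} and its \emph{second} vertex.
\end{definition}

Every element lies above a vertex, and all vertices lie below the triangle $(1,1,1)$, so~$P_A$ is connected.
It has height~$2$, and it is finite whenever~$A$ is.

\begin{lemma}\label{L:PAgcd}
$\HM{P_A}$ is a gcd-monoid.
\end{lemma}

\begin{proof}
Set $P=P_A$.
The category of any poset is conical and cancellative on both sides, and $[p,q]\dive[p,r]$ iff $q\leq r$.
By Theorem~\ref{T:Gcd}, it therefore suffices to check that each~$P^{\geq p}$ has binary meets and, dually, that each~$P^{\leq p}$ has binary joins.

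The poset~$P^{\leq p}$ is isomorphic to the poset of nonempty subsets of a set with one, two, or three elements, so it has joins.
Let $q,r\in P^{\geq p}$ be incomparable.
If $p<s<q,r$, then~$s$ is an edge and~$q$, $r$ are triangles.
Any two entries of a triangle determine the third, so distinct triangles share at most one edge.
Hence there is at most one such~$s$.
The meet of~$q$ and~$r$ in~$P^{\geq p}$ is~$s$ if it exists, and~$p$ otherwise.
\end{proof}

\begin{lemma}\label{L:PAgroup}
$\HG{P_A}\cong F*G_A$, where~$F$ is free of rank $\operatorname{card}P_A-1$.
\end{lemma}

\begin{proof}
The group~$\HG{P_A}$ has generators $[p,q]$, for $p<q$, and one relation $[i,t]=[i,e][e,t]$ for each chain $i<e<t$ made of a vertex, an edge, and a triangle.

For each edge~$e$, with first vertex~$i$ and second vertex~$j$, replace the generator $[i,e]$ by $[i,e][j,e]^{-1}$, and denote this new generator by~$e$.
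For a triangle $t>e$, the generator $[e,t]$ occurs in exactly two relations, which now read
\[
 [j,t]=[j,e][e,t]\,,\qquad[i,t]=e\,[j,e][e,t]\,.
\]
Eliminating~$[e,t]$ by the first turns the second into $[i,t]=e\,[j,t]$.
So each triangle $t=(x,y,z)$ is left with three relations,
\[
 [0,t]=a_x[1,t]\,,\qquad[1,t]=b_y[2,t]\,,\qquad[0,t]=c_z[2,t]\,.
\]
Eliminating $[0,t]$ and $[1,t]$ by the first two turns the third into $a_xb_y=c_z$.
The generators $[j,e]$ and $[2,t]$, one for each edge and one for each triangle, no longer occur in any relation.
Thus~$\HG{P_A}$ is the free product of the free group on them with
\[
 \Gamma=\langle a_x,b_x,c_x\ (x\in A)\mid
 a_xb_y=c_z\text{ for each triangle }(x,y,z)\rangle\,.
\]

Adjoin to this presentation two generators~$\alpha$, $\beta$ with the relations $\alpha=a_1$, $\beta=b_1$, and make the invertible change of generators
\[
 a_x=g_x\alpha\,,\qquad b_x=\alpha^{-1}g'_x\alpha\beta\,,\qquad
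 c_x=g''_x\alpha\beta\,.
\]
The relations become $g_1=g'_1=1$, together with $g_xg'_y=g''_z$ for each triangle $(x,y,z)$.
They involve neither~$\alpha$ nor~$\beta$, and the triangles $(x,1,x)$ and $(1,x,x)$ yield $g_x=g''_x=g'_x$.
Hence~$\Gamma$ is the free product of~$G_A$ with the free group on $\{\alpha,\beta\}$.
\end{proof}

\begin{theorem}[Wehrung]\label{T:Groups}
Let~$G$ be a group.
There are a free group~$F$ and a connected poset~$P$ of height~$2$ such that~$\HM{P}$ is a gcd-monoid and $\HG{P}\cong F*G$.
A finite such~$P$ exists iff~$G$ is finitely presented.
\end{theorem}

\begin{proof}
Choose~$A$ by Lemma~\ref{L:Table}.
By Lemmas~\ref{L:PAgcd} and~\ref{L:PAgroup}, $P=P_A$ is as required, and it is finite if~$G$ is finitely presented.

Conversely, if $\HG{P}\cong F*G$ for any finite poset~$P$, then $F*G$ is finitely presented.
Its quotient~$F$ is then finitely generated, so~$G$ is obtained from $F*G$ by adding finitely many relations.
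\end{proof}

\begin{example}\label{Ex:Z2}
For a group~$G$ of finite order~$n$, one may take $A=G$, and then~$P_A$ has $n^2+3n+3$ elements.
For $n=2$ we get a $13$-element poset whose interval monoid is a gcd-monoid and whose interval group is the free product of~$\ZZ/2\ZZ$ with a free group of rank~$12$.
This poset is the known minimal finite model of the projective plane; see Cianci and Ottina~\cite{CO}.
\end{example}

\section{Embedding universal monoids into groups}\label{S:Emb}

The embedding criterion comes from the fact that a reduced word over a subcategory is reduced over the whole category.
For categories of posets, this is used in \cite[Lemma~8.1]{Weh}.
Here the larger category is a groupoid.

\begin{theorem}[Wehrung]\label{T:Emb}
For a category~$S$, each of the following conditions implies the others:
\begin{enumerate}[\upshape(i)]
\item\label{E1} The canonical homomorphism from~$\Um{S}$ to~$\Ug{S}$ is injective.
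\item\label{E2} Some homomorphism from~$\Um{S}$ to a group is injective.
\item\label{E3} Some functor~$\psi$ from~$S$ to a group~$G$ is faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{E1}$\Leftrightarrow$\eqref{E2} holds by the universal property of~$\Ug{S}$.
For \eqref{E2}$\Rightarrow$\eqref{E3}, compose the given homomorphism with the functor $x\mapsto\ol{x}$, which is faithful by Corollary~\ref{C:Head}\eqref{Inj}.

\eqref{E3}$\Rightarrow$\eqref{E2}.
Let~$E$ be the set of objects of~$S$, and let~$T$ be the groupoid $E\times G\times E$, with product $(a,g,b)(b,g',c)=(a,gg',c)$.
The functor
\[
 S\to T\,,\qquad x\mapsto(\sr{x},\psi(x),\tg{x})
\]
is one-to-one because~$\psi$ is faithful, so we may regard~$S$ as a subcategory of~$T$.
Distinct reduced words over~$S$ are then distinct reduced words over~$T$.
By Proposition~\ref{P:Fact}\eqref{NF}, the induced homomorphism $\Um{S}\to\Um{T}$ is injective.
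Finally, $\Um{T}$ is a group, since each generator~$\ol{t}$ has the inverse~$\ol{t^{-1}}$.
\end{proof}

\begin{example}\label{Ex:Posets}
For a poset~$P$, the functor from~$\Cat{P}$ to the trivial group is faithful, so~$\HM{P}$ embeds into~$\HG{P}$.
If~$P$ is finite, one may instead take for~$T$ the category of a linear extension $p_1<\dots<p_n$ of~$P$.
Again~$\HM{P}$ embeds into~$\Um{T}$, which is now the free monoid on the~$[p_i,p_{i+1}]$.
This recovers \cite[Proposition~8.2]{Weh}, by the argument given there.
\end{example}

\end{document}
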